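# Equilibrium Advertising for Search Goods with Finitely Many Sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sellers of search goods advertise in order to influence which products a consumer inspects. Anderson and Renault (2006) solved the monopoly problem, and Lyu (2023) studied the large-market limit. For finitely many sellers, Du, Fu, Qin and Wang (2026) found equilibria under convex priors, and left open even the case of two sellers with a concave prior. We make two contributions. First, for covered markets and every search cost, we give the equilibrium explicitly for every log-concave prior with three or more sellers, and for every concave prior with two sellers. The two answers differ: a duopoly can open a gap in the distribution of amortized values. Second, for every prior with a density, every number of sellers and every distribution of outside options, we prove that the symmetric equilibrium outcome exists and is unique. For bounded densities we give an FPTAS for equilibrium advertising.

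## 1 Introduction

A consumer who must pay to inspect a product relies on advertisements to decide where to look. Each seller therefore chooses what to disclose with his rivals' disclosures in mind. This paper asks what they disclose in equilibrium.

In the model of Anderson and Renault (2006), an advertisement is a credible signal about the buyer's match value, and inspection reveals the value exactly. With several sellers, the buyer ends up with the product of highest *amortized value*, the smaller of its true value and its search index. Each seller thus chooses a distribution of amortized values. As in Lyu (2023) and Du et al. (2026), prices are fixed and a seller maximizes his probability of sale.

The difficulty is to know which distributions a seller can generate. Lyu gives necessary conditions, but they are not sufficient. Du et al. work with the exact feasible set and obtain equilibria for convex priors. For two sellers with a concave prior they treat large search costs and pose the rest as an open problem. These results leave out hump-shaped densities, such as the truncated normal, and do not say whether the game has a unique prediction in general.

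**Our Contributions.** Our main results solve the game in *covered* markets, where the buyer always purchases.

- With $n\ge3$ sellers and any log-concave density, the equilibrium is full revelation or a *reflected tangent*, determined by one scalar equation (Theorem 1).
- With two sellers and any concave prior, the equilibrium belongs to an explicit three-parameter family (Theorem 2). This settles the open problem of Du et al.
- If the density falls by more than a factor of two and the search cost is small, the duopoly equilibrium has a gap in its support (Corollary 1). The restriction $n\ge3$ in Theorem 1 is therefore sharp.

We then drop both the shape restrictions and market coverage. The symmetric equilibrium outcome exists and is unique for all $n\ge2$ (Theorem 3). For bounded densities, an $\epsilon$-equilibrium can be computed in time polynomial in $n$ and $1/\epsilon$ (Theorem 4).

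Uniqueness concerns amortized values, which several signaling schemes may share. We do not rule out asymmetric equilibria, and we give no closed form for uncovered markets.

### 1.1 Related Literature

Our work draws on three strands of literature.

**Sequential search and Pandora Box.** The buyer's optimal policy is due to Weitzman (1979), and its description by amortized values to Kleinberg, Waggoner and Weyl (2016). Board and Lu (2018), Au and Whitmeyer (2023) and Ding et al. (2023) study sellers who control what inspection reveals. Our sellers control only what the buyer knows beforehand.

**Competitive information design.** For experience goods a seller may choose any mean-preserving contraction of the prior, and equilibria are well understood (Au and Kawai, 2020; Hwang, Kim and Boleslavsky, 2019). The tangent line in our formula comes from Hwang et al. The necessary conditions behind our candidate come from Lyu (2023). The closest paper is Du et al. (2026), whose value-index formulation and form of dual certificate we use. They also give an existence theorem for possibly asymmetric equilibria and an FPTAS for one seller's best response.

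**Mathematical tools.** We build signaling schemes from the shadow couplings of Beiglböck and Juillet (2016). Lemma 3 uses an argument of Crandall and Tartar (1980). Lemma 4 is akin to the stability of wars of attrition with convex prizes (Haigh and Cannings, 1989; Helgesson and Wennberg, 2012). Lemma 5 uses price functions (Dworczak and Kolotilin, 2024) and two-point posteriors (Kolotilin, Corrao and Wolitzky, 2025).

**Roadmap.** Section 2 sets up the game. Section 3 gives the explicit equilibria. Section 4 treats uniqueness and computation. Full proofs are in the appendices.

## 2 Preliminaries

### 2.1 The Setup

There are $n\ge2$ senders and one receiver. Write $N=n-1$. Match values are i.i.d. on $[0,1]$, with CDF $F$, density $f$ and quantile function $Q$. The receiver has an independent, private outside option $o\sim H$ on $[0,1]$.

The senders simultaneously commit to signaling schemes about their own values. The receiver sees all signals and then searches, paying $c\in(0,1)$ to learn a value. She can buy only an item she has inspected. A sender earns $1$ if she buys from him and $0$ otherwise.

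### 2.2 The Receiver's Optimal Search

The *index* $\theta$ of a signal solves $\mathbb E[(v-\theta)_+\mid\text{signal}]=c$. The *amortized value* is $\kappa=\min\{v,\theta\}$. Hence

$$\mathbb E[v-c-\kappa\mid\theta]=0. \tag{1}$$

Under optimal search, the receiver buys from the sender with the highest amortized value, provided it is at least $o$ (Weitzman, 1979; Kleinberg et al., 2016). Ties between senders are broken uniformly.

### 2.3 The Senders' Game

A distribution $K$ is *implementable* if it is the law of $\min\{v,\theta\}$ for a pair $(v,\theta)$ with $v\sim F$ that satisfies (1). The set $\mathcal K$ of such distributions is convex and weakly compact, since (1) can be tested against continuous functions of $\theta$. In particular, randomizing over schemes adds nothing.

If all rivals use $K$, a sender using $K'$ earns

$$U(K',K)=\int u_K\,dK',\qquad u_K(\kappa)=H(\kappa)\int_0^1\big((1-r)K(\kappa-)+rK(\kappa)\big)^N dr .$$

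We call $K\in\mathcal K$ an *$\epsilon$-equilibrium* if $U(K',K)\le U(K,K)+\epsilon$ for all $K'\in\mathcal K$, and an *equilibrium* if this holds with $\epsilon=0$. Thus all equilibria below are symmetric. Only amortized values in $W=\{\kappa:H(\kappa)>0\}$ can lead to a sale. We write $\le_{cx}$ for the convex order.

## 3 Equilibrium Characterization

In this section the market is *covered*: $o=0$ and $v\ge c$. We work with the net value $x=v-c$, so that $\kappa=\min\{x+c,\theta\}$.

**Here and in Appendix A, $F$, $f$ and $Q$ refer to $x$.** After a translation, its support is an interval $[0,T]$, which also contains every $\theta$ and $\kappa$. Put $P=F^N$.

### 3.1 The Candidate

Every implementable $K$ satisfies $K\le_{cx}F$ and $K(\kappa)\ge F(\kappa-c)$. Our candidate makes $K^N$ follow a line, and pushes it up just enough to respect the second constraint.

**Definition 1 (Reflected tangent).** Let $a\in[0,T)$, $M>0$ and $L(y)=P(a)+M(y-a)$. Let $\Phi$ equal $P$ on $[0,a]$ and $L$ beyond $a$. Let $z$ be the largest maximizer of $P-L$ on $[a,T]$. Suppose that $\Phi$ is convex, and that $P-L$ is nondecreasing on $[a,z]$ and nonincreasing afterwards. The *reflected tangent* is the CDF $K$ given by

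$$K^N=\min\{1,\Phi+R\},\qquad R(\kappa)=\Big(\max_{a\le y\le\kappa-c}(P-L)(y)-cM\Big)_+,$$

with $R=0$ below $a+c$. It is *balanced* if it has the same mean as $F$. We write $k$ for its density and $\tau$ for the top of its support.

If $R\not\equiv0$, then $R$ increases on a single *contact interval* ending at $z+c$. On that interval $K(\kappa)=F(\kappa-c)$.

**Lemma 1 (Best response).** *A balanced reflected tangent satisfies $K(\kappa)\ge F(\kappa-c)$. The difference $F-K$ is first nonnegative and then nonpositive, so $K\le_{cx}F$. If $K$ is implementable, it is an equilibrium.*

Implementability is the real issue. The next lemma shows that a failure must be visible at a single point $y$. For $t\le\tau$, define

$$\sigma=\int_{F(t-c)}^{F(t-c)+1-K(t)}Q(r)\,dr-\int_t^\tau\kappa\,dK(\kappa). \tag{2}$$

**Lemma 2 (Obstruction).** *Let $K$ be a balanced reflected tangent. If $\tau\le a+c$, it is implementable. Otherwise, suppose that $t\in[a+c,\tau]$, that $R$ is constant on $[t,\tau]$, and that almost everywhere*

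$$f(\kappa-c)\ge k(\kappa)\ \text{ on }(a+c,t),\qquad \max\{f(\kappa-c),f(\kappa)\}\le k(\kappa)\ \text{ on }(t,\tau). \tag{3}$$

*If $K$ is not implementable, then $t<\tau$, and there are $y\in[a,t-c)$ and $t'\in[a+c,y+c]$ such that:*

- **(O1)** $\sigma\ge c(K(t)-K(t'))$;
- **(O2)** $F(y)-K(y)=K(y+c)-K(t')$;
- **(O3)** $\int_a^y(F-K)\le\int_{t'}^{y+c}(K-K(t'))$, *strictly if* $\sigma\le c(K(t)-K(a+c))$;
- **(O4)** $f(w)>k(w)+k(w+c)$ *on a set of positive measure in every interval* $(y,y+\varepsilon)$.

### 3.2 Three or More Senders

**Theorem 1 (Log-concave priors).** *Let $n\ge3$, $c>0$, and let $f$ be log-concave. If $P$ is convex, the unique equilibrium is $K=F$, which full revelation induces. Otherwise there is a point $a>0$, no larger than the largest mode of $P'$, for which the reflected tangent with slope $M=P'(a)$ is balanced. For any such $a$, this distribution is the unique equilibrium.*

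Values below $a$ are revealed. When $R\equiv0$, the remaining values are pooled so that $K^N$ is affine, as for experience goods. For smaller search costs a contact interval appears. There, middling matches share an advertisement with excellent ones. They are inspected early and then compete at their gross value $v$, because the inspection cost is sunk.

**Proof Sketch.** We choose $a$ by continuity and verify (3). Suppose an obstruction exists. By (O1) and the increasing hazard rate, $K(y+c)/K(y)$ is close to $1$. By (O4), the slope of $P$ has nearly doubled between $a$ and $y$. For $n\ge4$, log-concavity makes these two facts incompatible. For $n=3$, we compare $F$ with an exponential function and contradict (O3).

### 3.3 Two Senders with a Concave Prior

Let $n=2$ and let $F$ be concave on $[0,T]$. For $M>0$, put

$$F_M(x)=\int_0^x\max\{f,M\},\qquad h(M)=\max_{x\ge0}\big(F(x)-Mx\big),\qquad q_0(M)=(cM-h(M))_+,$$

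$$A(M,q)=\int_0^{(1-q)_+}\big(Q-F_M^{-1}\big).$$

For $s\ge M$ and $q\ge0$, define

$$K_{M,s,q}(\kappa)=\begin{cases}\min\{1,\ s\kappa,\ cM\}&0\le\kappa<c,\\ \min\big\{1,\ \max\{cM+s(\kappa-c),\ F_M(\kappa-c)+q\}\big\}&\kappa\ge c.\end{cases}$$

The distribution $K_{M,M,0}$ is the reflected tangent with $a=0$. As $M$ grows, its mean falls continuously and strictly from $\mathbb E x+c$ to $0$. So it is balanced for exactly one slope $M^*$.

**Theorem 2 (Concave duopoly).**

1. *If $cM^*\ge1$ or $A(M^*,q_0(M^*))\le c(1-cM^*)$, the unique equilibrium is $K_{M^*,M^*,0}$.*
2. *Otherwise there are $s>M>0$ and $0\le q<cM<1$ such that $K_{M,s,q}$ has the mean of $F$ and, with $b=Q(1-q)$,*

$$A(M,q)=c(1-cM),\qquad F_M(b)+q\ge cM+sb\quad\text{(with equality if }q>0). \tag{4}$$

*For any such triple, $K_{M,s,q}$ is the unique equilibrium. Its support has the gap $(cM/s,\,c)$.*

When $q>0$, the very best matches are pooled with the very worst. The range treated by Du et al. is $c\ge2\mathbb E x$, which is the case $cM^*\ge1$.

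**Corollary 1 (When the gap appears).** *Fix a concave law of $x$. If $f(0+)\le2f(T-)$, there is no gap for any $c$. If $f(0+)>2f(T-)$, there is a gap for all sufficiently small $c$.*

A decreasing triangular density is log-concave and falls in the second case. So Theorem 1 does not extend to $n=2$.

## 4 Equilibrium Uniqueness and Approximation

We return to the general model, with any density $f$ of $v$ and any $H$. This section does not use Section 3, and it supplies the uniqueness claims made there.

**Theorem 3 (Existence and uniqueness).** *For every $n\ge2$ an equilibrium exists, and any two equilibria agree on $W$.*

**Theorem 4 (An FPTAS for equilibrium).** *Suppose that $f\le\bar f$, that $c$ is rational, and that oracles return the values of $F$ and $H$ at rational points as rationals. A signaling scheme forming an $\epsilon$-equilibrium can be computed in time polynomial in $n$, $\bar f$, $1/\epsilon$ and the bit length of these numbers.*

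The proofs rest on three lemmas. The first lets a sender raise almost all of his amortized values by sacrificing a few. It rules out ties and controls rounding errors.

**Lemma 3 (Overbidding).** *Let $\eta\in(0,1)$, and suppose every interval of length $2\delta$ has $F$-mass at most $\eta^2$. For each $K\in\mathcal K$ there is $K'\in\mathcal K$ with $\int u\,dK'\ge\int u(\kappa+\delta)\,dK-3\eta$ for all nondecreasing $u:\mathbb R\to[0,1]$.*

**Lemma 4 (Monotonicity).** *Let $K_0,K_1$ be distributions with bounded support and no atoms in $W$. Then $\int(u_{K_0}-u_{K_1})\,d(K_0-K_1)\le0$. Equality forces $K_0=K_1$ at $H$-almost every point, and on all of $W$ if $n\ge3$.*

For two senders and a deterministic outside option, equality in Lemma 4 says almost nothing. We use instead that the slope of the interim utility at $\kappa$ depends only on $v$, in the same way for every best response.

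**Lemma 5 (Common slope).** *Let $u:\mathbb R\to[0,1]$ be nondecreasing and right-continuous. There is a measurable $g\ge0$ such that, under every scheme maximizing $\mathbb E u(\kappa)$, almost surely*

$$u(\kappa+\varepsilon)\le u(\kappa)+g(v)\,\varepsilon+o(|\varepsilon|)\qquad\text{as }\varepsilon\to0 .$$

## A Proofs in Section 3

### A.1 Proof of Lemma 1

For $\kappa\ge a+c$, taking $y=\kappa-c$ in the definition of $R$ gives $K(\kappa)\ge F(\kappa-c)$. For smaller $\kappa$, use $K(\kappa)\ge F(\min\{\kappa,a\})$.

The function $P-\Phi-R$ is nonnegative on $[0,z]$ and nonincreasing afterwards. So $F-K$ has the stated signs, and equal means give $K\le_{cx}F$. In particular $\tau\le T$.

Now take any scheme, and let $\Phi'$ be the right derivative. If $\kappa<\theta$, then $x-\kappa=-c<0$. Hence in all cases

$$\Phi(x)\ge\Phi(\kappa)+\Phi'(\kappa)(x-\kappa)\ge\Phi(\kappa)+\Phi'(\theta)(x-\kappa).$$

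By (1) and $\kappa\le x+c$, the payoff against $K$ is at most

$$\mathbb E[\Phi(\kappa)+R(\kappa)]\le\mathbb E\Phi(x)+\mathbb E R(x+c).$$

The distribution $K$ attains this bound. First, $K^N=\Phi+R$ on its support. Second, $\int\Phi\,dK=\mathbb E\Phi(x)$, because $K=F$ below $a$, $\Phi$ is affine above $a$, and the means agree. Third, $\int R\,dK=\int(1-K)\,dR=\mathbb E R(x+c)$, because $dR$ is carried by the contact interval. ∎

### A.2 Building Signaling Schemes

We call a realized amortized value a *level*, and $x-\kappa$ the *surplus*. We will declare some realizations with $\kappa=x+c$ to be *uncapped*. Their surplus is $-c$, and it must be offset at higher levels.

**Lemma 6.** *Let $x\sim F$ and $\kappa\sim K$ have equal means and satisfy $x\ge\kappa-c$. Let $\mathcal U\subseteq\{\kappa=x+c\}$ be the uncapped event. Suppose that*

- *(a)* $\mathbb E[(x-\kappa)\mathbf 1_{\mathcal U^c}\mid\kappa]\ge0$, *and*
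- *(b)* $\mathbb E[(x-\kappa)\mathbf 1\{\kappa>y\}]\ge0$ *for all $y$.*

*Then $K$ is implemented by an index with $\theta=\kappa$ off $\mathcal U$ and $\theta\ge\kappa$ on $\mathcal U$.*

*Proof.* By (a), $\Sigma(dy)=\mathbb E[x-\kappa;\ \mathcal U^c,\ \kappa\in dy]$ is a nonnegative measure. It has the same mass as $c\Pr(\mathcal U,\kappa\in dy)$, and by (b) it dominates that measure stochastically. So on $\mathcal U$ we can draw $\theta\ge\kappa$ with $c\Pr(\mathcal U,\theta\in dy)=\Sigma(dy)$. Set $\theta=\kappa$ elsewhere. Then $\kappa=\min\{x+c,\theta\}$ and (1) holds. ∎

**Lemma 7.** *Let $\mu\le_{cx}\nu$ be finite measures on $[a,T]$. Suppose that $\mu|_{(a+c,T]}$, moved left by $c$, is at most $\nu$. Then there is a coupling of $\kappa\sim\mu$ and $x\sim\nu$ with $\mathbb E[x\mid\kappa]=\kappa$ and $x\ge\kappa-c$.*

*Proof.* We use two results from Section 4 of Beiglböck and Juillet (2016).

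- If $\int\phi\,d\mu'\le\int\phi\,d\nu'$ for all nonnegative convex $\phi$, then some measure $\chi$ satisfies $\mu'\le_{cx}\chi\le\nu'$. Among these there is a least one in convex order, the *shadow* of $\mu'$ in $\nu'$.
- Some martingale coupling of $\mu$ and $\nu$ sends $\mu_r=\mu|_{[r,\infty)}$ to its shadow in $\nu$ for every $r$. This is the mirror image of their Theorem 4.18.

Fix $r>a+c$ and put $\nu_r=\nu|_{[r-c,\infty)}$. On $[r-c,T]$, split a nonnegative convex $\phi$ at its minimum as $\phi_1+\phi_2$. Here $\phi_1\ge0$ is nonincreasing, and $\phi_2$ is convex and vanishes to the left of the minimum. The hypothesis gives $\int\phi_1d\mu_r\le\int\phi_1d\nu_r$. The convex order gives $\int\phi_2d\mu_r\le\int\phi_2d\nu=\int\phi_2d\nu_r$.

So $\mu_r\le_{cx}\chi\le\nu_r$ for some $\chi$. The shadow of $\mu_r$ in $\nu$ lies below $\chi$ in convex order, so it too is supported in $[r-c,\infty)$. Letting $r$ range over the rationals gives $x\ge\kappa-c$ for levels above $a+c$. For lower levels this is automatic. ∎

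**Lemma 8.** *Let $c\le t<\tau$. Let $K$ have a continuous positive density $k$ on $[t,\tau]$, with $K(\tau)=1$. Suppose that for $r\in(t,\tau)$*

$$K(r)\ge F(r-c),\qquad \max\{f(r-c),f(r)\}\le k(r)\ \text{a.e.},\qquad \int_{K(r)}^1Q\ge\int_r^\tau\kappa\,dK .$$

*Then $K|_{[t,\tau]}$ can be coupled with $F|_{[\alpha,\beta]}$, where $t-c\le\alpha\le t$ and $\beta\ge\tau$, so that $x\ge\kappa-c$, (a) and (b) hold at these levels. The total surplus is $\sigma_+$, with $\sigma$ as in (2). If $\sigma\ge0$, then $\alpha=t-c$.*

*Proof.* Extend $Q$ to an increasing homeomorphism of $\mathbb R$. For $r\in[t,\tau)$, let $[I_0(r),J_0(r)]$ be the interval of length $1-K(r)$ over which $Q$ integrates to $\int_r^\tau\kappa\,dK$. The last hypothesis gives $J_0\le1$.

The image of this interval under $Q$ is a measure with the mass and mean of $K|_{[r,\tau]}$. It is at most $K$ on $[r,\tau]$. Its mean would be too large if $Q(I_0)>r$, and too small if $Q(J_0)<\tau$. Hence $Q(I_0)\le r$ and $Q(J_0)\ge\tau$. Implicit differentiation gives

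$$I_0'(r)=k(r)\,\frac{Q(J_0)-r}{Q(J_0)-Q(I_0)}\in[0,k(r)].$$

Put $I(r)=\max\{I_0(r),F(r-c)\}$ and $J=I+1-K$. Then $0\le I'\le k$ almost everywhere, so the intervals $[I,J]\subseteq[0,1]$ are nested and shrink to a point.

Match level $r$ with the value $Q(I(r))$ at rate $I'(r)$, and with $Q(J(r))$ at rate $k(r)-I'(r)$. This uses exactly the quantiles $[I(t),J(t)]$, and $x\ge\kappa-c$.

The surplus above level $r$ is $\int_I^JQ-\int_r^\tau\kappa\,dK\ge0$, which is (b). On the set $\{I=I_0\}$ it vanishes, so its derivative vanishes almost everywhere there. Thus $\mathbb E[x\mid\kappa]=\kappa$ at those levels. At the other levels the lower value is $r-c$, which we declare uncapped, and the upper value is at least $\tau$. So (a) holds. Finally, $\sigma\ge0$ exactly when $I(t)=F(t-c)$. ∎

### A.3 Proof of Lemma 2

Reveal the values below $a$. If $\tau\le a+c$ or $t=\tau$, apply Lemma 7 to $K|_{[a,\tau]}$ and $F|_{[a,T]}$, and then Lemma 6. So assume $t<\tau$.

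**Step 1: Serve the high levels.** Apply Lemma 8. Its hypotheses follow from (3) and Lemma 1. Choose $t'\in[a+c,t]$ with

$$c(K(t)-K(t'))=\min\{\sigma_+,\ c(K(t)-K(a+c))\}.$$

Serve every level $\kappa\in[t',t]$ by the uncapped value $\kappa-c$. This is possible by (3), since these values lie below $\alpha$.

Let $\mu=K|_{[a,t']}$, and let $\nu$ be the measure of unused values. Their masses agree. Put

$$D(w)=\nu[a,w]-\mu[a,w],\qquad \Gamma(w)=\int_a^wD .$$

Since $K$ is balanced, $\Gamma(T)=\sigma_+-c(K(t)-K(t'))\ge0$. If $T$ minimizes $\Gamma$ on $[a,T]$, then $\Gamma\ge\Gamma(T)=0$, which means $\mu\le_{cx}\nu$. Lemmas 7 and 6 then implement $K$.

**Step 2: Locate the failure.** Otherwise let $y<T$ be the largest minimizer of $\Gamma$. Then $\Gamma(y)\le0$, strictly if $\Gamma(T)=0$. Also $D(y)=0$, and $D$ is positive at points arbitrarily close to the right of $y$.

We have $D\le0$ on $[t',T]$, so $y<t'$. Also $D$ is nonincreasing on $[\alpha,t']$, so $y<\alpha$. Since $D\le F-K$ on $[a,t']$, Lemma 1 gives $F\ge K$ on $[a,y]$.

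If $y<t'-c$ or $\sigma\le0$, then $\Gamma(T)=0$ and $D=F-K$ on $[a,y]$. This gives $\Gamma(y)\ge0$, a contradiction. Hence $y\ge t'-c$, $\sigma>0$ and $\alpha=t-c$. In particular (O1) holds.

On $[t'-c,\min\{t',t-c\}]$ we have

$$D(w)=F(w)-K(w)-K(w+c)+K(t').$$

So $D(y)=0$ is (O2), the sign of $\Gamma(y)$ is (O3), and the growth of $D$ to the right of $y$ gives (O4). ∎

### A.4 Proof of Theorem 1

Uniqueness follows from Theorem 3. If $P$ is convex, the argument of A.1 with $\Phi=P$ and $R=0$ shows that full revelation is an equilibrium. So assume $P$ is not convex.

A log-concave density has a log-concave CDF and a nondecreasing hazard rate (Bagnoli and Bergstrom, 2005). Thus $P$ and $p=P'=NF^{N-1}f$ are log-concave. Also $p(0+)=0$, since $N\ge2$. The largest mode $\hat x$ of $p$ lies in $(0,T)$.

**Step 1: Choose $a$ and $t$.** Each $a\in(0,\hat x]$ with $M=p(a)$ defines a reflected tangent, whose mean is continuous in $a$. At $a=\hat x$ we have $K\ge F$ and $K\ne F$, so the mean is below $\mathbb E x$. As $a\to0$, the bound $K(\kappa)^N\le\Phi(\kappa)+P(\kappa-c)$ shows that the mean has lower limit at least $\mathbb E x+c$. So some $a$ gives a balanced $K$. Fix any such $a$.

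Where $K^N$ is affine, $k=M/(NK^{N-1})$ is decreasing and log-convex. There $\gamma(\kappa)=\ln f(\kappa-c)-\ln k(\kappa)$ is concave.

- If $R\equiv0$, then $\gamma(a+c)>0$, because $f(a)=k(a)$. Let $t$ be the last point of $[a+c,\tau]$ where $\gamma\ge0$. (If $\tau\le a+c$, we are already done.)
- If $R\not\equiv0$, let $t=z+c$. On $(a+c,t)$ we have $(K^N)'(\kappa)\le p(\kappa-c)$ and $K(\kappa)\ge F(\kappa-c)$, so $\gamma\ge0$. Further, $K(t)=F(z)$ and $\gamma(t+)=0$, while $K(\kappa)>F(\kappa-c)$ just beyond $t$. Concavity gives $\gamma<0$ on $(t,\tau)$.

In both cases, if $t<\tau$, then $f(t-c)=k(t+)=:\varphi$ and $f(\kappa-c)<k(\kappa)\le\varphi$ on $(t,\tau)$. So $f$ is nonincreasing beyond $t-c$, and (3) holds.

By Lemmas 1 and 2, it remains to refute (O1)–(O4). Suppose they hold. On the contact interval $k(w+c)=f(w)$, so by (O4) the point $y+c$ lies strictly to its left. Thus $K^N=L$ on $[a,y+c]$. Write

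$$K_1=K(y),\quad K_2=K(y+c),\quad k_1=k(y),\quad k_2=k(y+c),\quad \Delta=K_2-K_1 .$$

We have $K_1\le F(y)\le K_2$ by (O2) and Lemma 1. By (O4) and continuity, $f(y)\ge k_1+k_2$. Therefore

$$p(y)\ge M\big(1+(K_1/K_2)^{N-1}\big). \tag{5}$$

**Step 2: $\Delta$ is small.** Let $S=1-K(t)$ and $Z=k_2/\varphi=(K(t)/K_2)^{N-1}>1$.

The hazard rate is nondecreasing and $1-F(t-c)\ge S$. So $f\ge\varphi(1-r/S)$ at quantile $F(t-c)+r$. Integrating, the first term of (2) is at most $S(t-c)+S^2/\varphi$. Since $k\le\varphi$ on $[t,\tau]$, the second integral in (2) is at least $St+S^2/(2\varphi)$. Together with (O1), this gives

$$c(1-K_2)\le S^2/(2\varphi).$$

The hazard rate also gives $k_1+k_2\le f(y)\le\varphi(1-K_1)/S$. Convexity of $k$ gives $2\Delta\le c(k_1+k_2)$. Hence

$$4\Delta(1-K_2)\le S(1-K_1),\qquad 2ZS\le1-K_1 .$$

Put $\omega=(1-K_1)/\Delta$. Since $S\le1-K_2$, we have $\omega\ge4$. The two inequalities combine to $8Z\le\omega+1+1/(\omega-1)$. So $\omega>6$, and then $\omega>8Z-1.2$. It follows that

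$$K(t)-K_2=1-K_2-S\ge\Delta\Big(\omega-1-\frac{\omega}{2Z}\Big)>\Delta(8Z-6.2).$$

Dividing by $K_2$,

$$\frac{\Delta}{K_2}<\frac{Z^{1/(N-1)}-1}{8Z-6.2}. \tag{6}$$

**Step 3: $P$ cannot steepen without leaving its tangent.** By (5) and log-concavity, $y>a$, and $p>M$ and $P>L$ on $(a,y]$. Define $\xi(w)>0$ there by $P/L=e^\xi/(1+\xi)$. We claim that

$$p(w)\le Me^{\xi(w)}. \tag{7}$$

Let $\rho=p(w)/M$. Log-concavity of $p$ gives $P(w)-P(a)\ge M(w-a)(\rho-1)/\ln\rho$. Log-concavity of $P$ gives $P(a)\le P(w)/\rho$. Hence

$$L(w)\le P(a)+\big(P(w)-P(a)\big)\frac{\ln\rho}{\rho-1}\le P(w)\,\frac{1+\ln\rho}{\rho}.$$

So $\xi(w)\ge\ln\rho$, which is (7). With $\xi_1=\xi(y)$, the bound $F(y)\le K_2$ reads

$$e^{\xi_1}/(1+\xi_1)\le(K_2/K_1)^N. \tag{8}$$

**Step 4: The case $n\ge4$.** Put $r=\sqrt Z-1$. Then $(N-1)(Z^{1/(N-1)}-1)\le2r$, and

$$8Z-6.2=8r^2+16r+1.8>23.5\,r .$$

By (6), $(N-1)\Delta/K_2<4/47$ and $N\Delta/K_2<6/47$. By Bernoulli's inequality, the right side of (8) is below $47/41<1.15$. By (5) and (7), $e^{\xi_1}>2-4/47>1.9$. So the left side of (8) exceeds $1.9/(1+\ln1.9)>1.15$, a contradiction.

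**Step 5: The case $n=3$.** Now (6) gives $\Delta/K_2<1/8$, that is, $K_2<8K_1/7$. Since $e^{0.92}/1.92>1.3069>64/49$, (8) gives $\xi_1<0.92$.

Let $B=L/(1+\xi)=Pe^{-\xi}$. Differentiating $\ln(P/L)$ and using (7),

$$\frac{\xi\,\xi'}{1+\xi}=\frac pP-\frac ML\le\frac MB\cdot\frac{\xi}{1+\xi}.$$

So $(\ln(1+\xi))'\le(\ln L)'$, and $B$ is nondecreasing from $B(a+)=L(a)$.

Write $B_1=B(y)$ and $\zeta=L(w)/B_1-1$. As $w$ runs over $[a,y]$, $\zeta$ covers $[0,\xi_1]$, and $\xi(w)\ge\zeta$. For $\zeta\ge0$ this gives

$$F(w)-K(w)\ge\sqrt{B_1}\,E(\zeta),\qquad E(\zeta):=e^{\zeta/2}-\sqrt{1+\zeta},$$

with equality at $w=y$. The left side of (O3) is therefore at least $B_1^{3/2}M^{-1}\int_0^{\xi_1}E$.

Let $d=F(y)-K_1$. By (O2) and $d\kappa=2K\,dK/M$, the right side of (O3) equals $d^2(K_2-d/3)/M$. So (O3) implies $\Theta(\xi_1)\le0$, where

$$\Theta(\zeta)=\int_0^\zeta E-E(\zeta)^2\Big(\tfrac87\sqrt{1+\zeta}-\tfrac13E(\zeta)\Big).$$

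Differentiation gives

$$\frac{\Theta'}{E}=1-E'\Big(\tfrac{16}7\sqrt{1+\zeta}-E\Big)-\frac{4E}{7\sqrt{1+\zeta}} .$$

On $[0,0.92]$, $E'$ is increasing and lies in $[0,1/2]$. So the bracket is positive and increasing, and $E/\sqrt{1+\zeta}$ is increasing as well. Thus $\Theta'/E$ decreases from $1$, and $\Theta$ first rises and then may fall. Finally, $\Theta(0)=0$, and direct evaluation gives

$$\Theta(0.92)>0.0611-0.0598>0 .$$

So $\Theta>0$ on $(0,0.92]$, a contradiction. ∎

### A.5 Proof of Theorem 2

Uniqueness again follows from Theorem 3. Given $M$, let $z$ be the largest maximizer of $F(x)-Mx$. Then $F_M=F$ on $[0,z]$, and $F_M(x)=h(M)+Mx$ beyond $z$. The function $Q-F_M^{-1}$ is nondecreasing and vanishes up to $F(z)$. So $A$ is continuous, and it is strictly decreasing in $q$ where it is positive.

**Part 1.** Let $M=M^*$ and $K=K_{M,M,0}$. If $cM\ge1$, then $\tau\le c$ and Lemma 2 applies. Otherwise (3) holds with $t=\min\{\tau,z+c\}$.

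Suppose $K$ is not implementable. Then $t<\tau$ and $K(t)=F(z)+q_0(M)$. By hypothesis,

$$\sigma=A(M,q_0(M))-c(1-K(t))\le c(K(t)-K(c)).$$

So (O3) is strict. By (O4), $y+c$ precedes the contact interval and $f>2M$ on $(0,y)$. Now (O2) reads $F(y)-My=M(y+c-t')\le My$. This forces $y=0$ and $t'=c$, and then (O3) reads $0<0$. So $K$ is implementable, and Lemma 1 applies.

**Part 2.** We proceed in four steps.

**Step 1: The mean.** Consider a triple with $s\ge M$, $cM<1$ and $q<1$. Let $K=K_{M,s,q}$ and

$$\psi(x)=F_M(x)+q-cM-sx ,$$

and suppose $\psi(b)\ge0$. The function $\psi$ is concave, and nonincreasing beyond $z$. So the first point $z_1\ge0$ with $\psi(z_1)\ge0$ satisfies $z_1\le\min\{z,b\}$, and $f\ge s$ on $(0,z_1)$.

Thus $K(x+c)$ equals $cM+sx$ for $x<z_1$, and $\min\{1,F_M(x)+q\}$ for $x\ge z_1$. Integrating $1-K$ shows that $\mathcal E:=\mathbb E x-\int\kappa\,dK$ equals

$$\mathcal E=\big[A(M,q)-c(1-cM)\big]+\int_0^{z_1}x(f-s)\,dx+\int_b^Tx\,dF-\frac{(cM)^2}{2s}. \tag{9}$$

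Call the triple *admissible* if it also satisfies (4). Then $A>0$, so $b>z$. Put $t=z+c$, and let $\tau=c+F_M^{-1}(1-q)$ be the top of the support of $K$. Since $\psi(z)\ge0$, we have $K(t)=F(z)+q\in[cM,1)$. Monotonicity of $Q-F_M^{-1}$ gives

$$c(1-K(t))\le A(M,q)\le(1-K(t))(b-\tau+c).$$

So $b\ge\tau\ge c$. If $q\ge cM$, then (9) gives $\mathcal E\ge c^2M/2>0$. Hence an admissible triple with $\mathcal E=0$ has $q<cM$.

**Step 2: Find the parameters.** Let $e(M)=A(M,q_0(M))-c(1-cM)$. It is positive at $M^*$ and tends to $-c$ as $M\to0$. Let $M_0$ be its largest zero below $M^*$.

For $M\in[M_0,M^*]$, the equation $A(M,q)=c(1-cM)$ has a unique solution $q(M)\ge q_0(M)$, which is continuous in $M$. Put

$$s(M)=M+\frac{h(M)+q(M)-cM}{Q(1-q(M))}\ge M .$$

Start at $(M_0,M_0,q_0(M_0))$ and raise $s$ to $s(M_0)$. This move is nontrivial only if $q_0(M_0)=0$. Then follow $(M,s(M),q(M))$ up to $M^*$. All triples on this path are admissible.

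At the start $K=K_{M_0,M_0,0}$, so $\mathcal E<0$. At the end $K\ge K_{M^*,M^*,0}$, so $\mathcal E\ge0$. Hence $\mathcal E=0$ somewhere on the path. If $s=M$ there, then (4) gives $q=q_0(M)$ and $K=K_{M,M,0}$. This would mean $M=M^*$ and $e(M^*)=0$, which is false. So $s>M$.

**Step 3: Construct the scheme.** Take any triple as in the theorem. Here $\sigma=A-c(1-K(t))=c(K(t)-cM)\ge0$. On $[K(t),1]$, the function $Q-K^{-1}$ is nondecreasing and has integral at least $\sigma$. So its upper tail integrals are nonnegative, and Lemma 8 applies.

- Levels in $[t,\tau]$ are served by the values $[z,b]$, as in Lemma 8.
- Levels in $[c,t]$ are served by uncapped values. This uses up exactly the surplus $\sigma$.
- The remaining levels $\mu$ have density $s$ on $[0,cM/s]$. The remaining values $\nu$ have density $f-s$ on $[0,z_1]$ and $f$ on $[b,T]$.

The measures $\mu$ and $\nu$ have equal mass, and equal mean by (9). Since $f$ is nonincreasing and $b\ge c$, the density of $\mu-\nu$ is nonnegative on an interval and nonpositive outside it. So $\mu\le_{cx}\nu$, and Lemma 7 couples them. Lemma 6 now implements $K$.

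**Step 4: Certify the equilibrium.** Let

$$\ell(x)=\max\{sx,\ F_M(x)+q-cM\},\qquad m(\theta)=\begin{cases}s&\theta\le c,\\ M&\theta>c.\end{cases}$$

The slope of $\ell$ is at least $M$, and $K(x+c)=\min\{1,\ell(x)+cM\}$. We claim that, for $x,\theta\ge0$,

$$K(\kappa)+m(\theta)(x-\kappa)\le\ell(x). \tag{10}$$

If $\kappa=x+c$, this follows from $m\ge M$. If $\kappa=\theta\le c$, the left side is at most $sx$. If $\kappa=\theta>c$, it is at most $\ell(\theta-c)+M(x-\theta+c)\le\ell(x)$.

By (1) and (10), no scheme earns more than $\mathbb E\ell(x)$ against $K$. Our scheme makes (10) an equality almost surely. Indeed, $\ell$ is affine with slope $M$ on $[z,b]$, uncapped realizations have $\theta>c$, and $\ell(x)=sx$ for $\nu$-almost every $x$. ∎

### A.6 Proof of Corollary 1

If $M<f(T-)$, then $K_{M,M,0}\le F$ and the two differ. So $M^*\ge f(T-)$. If $f(0+)\le2f(T-)$, then (O4) is impossible, because $k\ge M^*$. The reflected tangent is then the unique equilibrium, and it has no gap.

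Now let $f(0+)>2f(T-)$. For fixed $M>f(T-)$, the distribution $K_{M,M,0}$ tends to $\min\{1,F_M\}$ as $c\to0$, and this limit has mean below $\mathbb E x$. Hence $M^*\to f(T-)$.

For small $c$ we therefore have $cM^*<1$ and $f>2M^*$ on $(0,c]$. So $q_0(M^*)=0$, and $z_1<c$ for the triple $(M^*,M^*,0)$. On $[0,z_1]$, the density $f-M^*$ exceeds $M^*$ and has mass $cM^*$. Its first moment is thus below $c^2M^*/2$. Since $\mathcal E=0$, (9) gives $e(M^*)>0$, which is case 2 of Theorem 2. ∎

## B Proofs in Section 4

### B.1 Proof of Lemma 3

Fix a signal. For any bounded random value $w$, let $\kappa[w]$ be its amortized value under that signal. This map is monotone, commutes with adding constants, and satisfies $\mathbb E\kappa[w]=\mathbb E w-c$. Comparing $w$ and $w'$ with their maximum gives

$$\mathbb E(\kappa[w]-\kappa[w'])_+\le\mathbb E(w-w')_+ .$$

Take a signal implementing $K$, and let $v'=Q(\eta+(1-\eta)F(v))$. Then $v'\ge v$ almost surely, and $v'\ge v+2\delta$ whenever $F(v)<1-\eta$. So $\mathbb E(\kappa[v]+2\delta-\kappa[v'])_+\le2\delta\eta$. By Markov's inequality, $\kappa[v']\ge\kappa[v]+\delta$ with probability at least $1-2\eta$.

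The law of $v'$ is the prior conditioned on its top $1-\eta$ quantiles. The new scheme reveals the lowest $\eta$ quantiles. On the others it reproduces the joint law of $v'$ and the signal. ∎

### B.2 Proof of Lemma 4

Let $X=\max\{K_0,K_1\}$ and $Y=\min\{K_0,K_1\}$. The integral in question is the expectation over $o\sim H$ of $\int_o^\infty(X^N-Y^N)\,d(X-Y)$. Put $\Psi=\int_Y^X(w^N-Y^N)\,dw\ge0$. The chain rule gives

$$\int_o^\infty(X^N-Y^N)\,d(X-Y)=-\Psi(o)-\int_o^\infty\big(X^N-Y^N-NY^{N-1}(X-Y)\big)\,dY .$$

By convexity this is at most $0$. If it is $0$, then $X(o)=Y(o)$.

If moreover $N\ge2$, the last integrand is positive where $X>Y$. So $Y$ is constant on each component of $\{X>Y\}\cap(o,\infty)$. But $X=Y$ at both ends of such a component and $X$ is monotone, so there is no such component. Thus $K_0=K_1$ on $[o,\infty)$ for $H$-almost every $o$, and hence on $W$. ∎

### B.3 Proof of Lemma 5

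For a posterior $\pi$, let $\hat u(\pi)$ be the expectation of $u(\kappa)$ under $\pi$. It does not fall when values are raised. Let $V$ be the optimal value, and let $\bar v$ be the top of the support of $F$.

**Step 1: A price function.** Round values up to the grid of mesh $2^{-j}\bar v$. This gives a finite prior $F_j$ with optimal value $V_j\le\sup_{K\in\mathcal K}\int u(\kappa+2^{-j})\,dK$. Since $\mathcal K$ is compact and $u$ is upper semicontinuous, $\limsup V_j\le V$.

The concave envelope of $\hat u$, on distributions over the support of $F_j$, has a supporting hyperplane at the interior point $F_j$. This is a function $\lambda_j^0\ge0$ with $\hat u(\pi)\le\int\lambda_j^0\,d\pi$ and $\int\lambda_j^0\,dF_j=V_j$.

For $v\le\bar v$, let $\lambda_j(v)$ be the minimum of $\lambda_j^0$ over support points $w\ge v$. Then $\lambda_j$ is nondecreasing, $\int\lambda_j\,dF\le V_j$, and $\hat u(\pi)\le\int\lambda_j\,d\pi$ for all $\pi$ on $[0,\bar v]$. Also $\lambda_j(v)\le1/(1-F(v))$.

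Helly's theorem and Fatou's lemma give a finite nondecreasing $\lambda$ on $[0,\bar v)$ with $\int\lambda\,dF\le V$ and

$$\hat u(\pi)\le\int\lambda\,d\pi\quad\text{for all finitely supported }\pi\text{ on }[0,\bar v). \tag{11}$$

Set $g=\lambda'$ where the derivative exists and is finite, and $g=0$ elsewhere.

**Step 2: Perturb a posterior.** A mean-zero law is a mixture of mean-zero laws on at most two points. Apply this to $(v-\theta)_+-c$ given $\theta$. It refines any optimal scheme into one whose posteriors have at most two points, without changing the law of $(v,\theta)$.

By optimality, (11) is an equality for almost every posterior $\pi$. Since $F$ has a density, $\lambda$ is almost surely differentiable at the support points $v_1\le v_2$, and these lie in $(0,\bar v)$.

Move one support point $v$ by a small $\varepsilon$. The index equation leaves two possibilities.

- If $v_1<\theta$, or if $v_1=\theta$ and the move spreads the points apart, then the amortized value of $v$ moves by $\varepsilon$ and the other is unchanged.
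- Otherwise all amortized values equal $\theta$, and they move by $\pi(v)\varepsilon$.

In either case, subtracting the equality at $\pi$ from (11) at the perturbed posterior gives the claim. ∎

### B.4 Proof of Theorem 4

Let $\eta=\epsilon/5<1$. Choose $\delta$, the reciprocal of an integer, so that intervals of length $8\delta$ have mass at most $\eta^2$. This is possible for any density. If $f\le\bar f$, we may take $1/\delta=\lceil8\bar f/\eta^2\rceil$.

**Step 1: A finite game.** Let $v_i=i\delta\in[0,1]$ and $\theta_j=j\delta\in[-c-2\delta,1]$. Let $\mathcal X$ be the polytope of vectors $\mathbf x\ge0$ with

$$\sum_jx_{ij}=F(v_i+\delta)-F(v_i),\qquad\sum_ix_{ij}\big((v_i-\theta_j)_+-c\big)\ge0 .$$

It has $d=O(\delta^{-2})$ coordinates. Give the pair $(i,j)$ the score $\min\{v_i,\theta_j\}$ minus an independent uniform variable on $[0,\delta]$. Round $o$ up to the grid.

Let $\tilde u_{\mathbf x}$ be the interim utility against $\mathbf x$ in this game. Let $G_{ij}(\mathbf x)$ be its expectation at the score of $(i,j)$. The map $G$ is an explicit polynomial and is $Nd$-Lipschitz. Scores have no atoms, so Lemma 4 gives $\langle G(\mathbf x)-G(\mathbf x'),\mathbf x-\mathbf x'\rangle\le0$.

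**Step 2: Solve it.** Put $\Lambda=Nd+1$. By Step 1, the map

$$\mathbf x\mapsto\mathrm{Proj}_{\mathcal X}\big(\mathbf x+\eta\Lambda^{-2}(G(\mathbf x)-\eta\mathbf x)\big)$$

is a contraction with factor $(1-\eta^2/\Lambda^2)^{1/2}$. Its fixed point satisfies $\langle G(\mathbf x),\mathbf x'-\mathbf x\rangle\le\eta$ for all $\mathbf x'\in\mathcal X$. Polynomially many iterations reach a point where this holds with $2\eta$. Each projection is a convex quadratic program, and contraction allows its input to be rounded to polynomially many bits.

**Step 3: Return to the original game.** The output scheme sends signal $j$, for $v\in[v_i,v_i+\delta)$, with probability proportional to $x_{ij}$. Its index is at least $\theta_j$, so its amortized value is at least the score. Let $K$ be the law of this amortized value. A symmetric payoff is $1/n$ times the probability of a sale, so

$$U(K,K)\ge\langle G(\mathbf x),\mathbf x\rangle,\qquad u_K(\kappa)\le\tilde u_{\mathbf x}(\kappa+\delta).$$

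Take any deviation $K'$ and apply Lemma 3 with shift $4\delta$. In the resulting scheme, round $v$ down to the grid, and round $\theta$ down and subtract $\delta$. This gives $\mathbf x'\in\mathcal X$ whose score is at least the amortized value minus $3\delta$. Therefore

$$U(K',K)\le\langle G(\mathbf x),\mathbf x'\rangle+3\eta\le U(K,K)+5\eta .\qquad∎$$

### B.5 Proof of Theorem 3

**Step 1: Existence.** For any density, the construction in B.4 gives $\epsilon_j$-equilibria $K_j$ with $\epsilon_j\to0$. Pass to a weak limit $K\in\mathcal K$. The event $\{\max_i\kappa_i\ge o\}$ is closed, so $U(K,K)\ge\limsup U(K_j,K_j)$.

Given $K'\in\mathcal K$ and $\eta$, let $K''$ and $\delta$ come from Lemma 3. Weak convergence gives $\liminf u_{K_j}(\kappa+\delta)\ge u_K(\kappa)$. By Fatou's lemma,

$$U(K',K)-3\eta\le\liminf U(K'',K_j)\le U(K,K).$$

Letting $\eta\to0$ shows that $K$ is an equilibrium.

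**Step 2: Uniqueness for $n\ge3$.** Suppose an equilibrium $K$ has an atom at $y\in W$. For every $\delta>0$,

$$\int u_K(\kappa+\delta)\,dK-U(K,K)\ge K(\{y\})\big(H(y)K(y)^N-u_K(y)\big)>0 .$$

Lemma 3 with small $\eta$ then gives a profitable deviation. So equilibria have no atoms in $W$.

For two equilibria $K_0,K_1$, adding the two equilibrium inequalities gives $\int(u_{K_0}-u_{K_1})\,d(K_0-K_1)\ge0$. By Lemma 4 this is an equality, which settles $n\ge3$.

**Step 3: Uniqueness for $n=2$.** The equality shows that both distributions are best responses to both $u_0=HK_0$ and $u_1=HK_1$. It also shows that $D=K_0-K_1$ vanishes $H$-almost everywhere. Let $g_0,g_1$ be given by Lemma 5 for $u_0,u_1$.

For $\varepsilon>0$ we have $u_i(\kappa+\varepsilon)-u_i(\kappa)\ge H(\kappa)(K_i(\kappa+\varepsilon)-K_i(\kappa))$. So the upper right derivative of $K_i$ is finite $K_i$-almost everywhere on $W$. By de la Vallée Poussin's theorem, the singular part of a continuous CDF is carried by points where its derivative is infinite. Hence $K_0$ and $K_1$ are absolutely continuous on $W$.

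Under either scheme, $u_i$ is therefore almost surely differentiable at $\kappa$ when $\kappa\in W$, and $u_i'(\kappa)=g_i(v)$. When $\kappa\notin W$, $u_i$ vanishes at and below $\kappa$, so $g_i(v)=0$.

Since $H'D=0$ almost everywhere, $(u_0-u_1)'=HD'$ almost everywhere. Thus, under both schemes, almost surely

$$\mathbf 1_W(\kappa)\,\operatorname{sgn}D'(\kappa)=\operatorname{sgn}\big(g_0(v)-g_1(v)\big).$$

The right side has the same expectation under both schemes, because $v\sim F$ in each. Subtracting gives

$$0=\int_W\operatorname{sgn}(D')\,dD=\int_W|D'| .$$

So $D$ is constant on $W$. It vanishes for large $\kappa$, and therefore on all of $W$. ∎
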